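\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Test}{\mathrm{Test}F}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GH}{\stackrel{GH}{\to}}

\begin{document}

\title[A short proof of spectral convergence]{A short proof of spectral
convergence under bounded Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda proved that the eigenvalues of the Hodge Laplacian on one-forms, and of
the connection Laplacian on tensor fields, are continuous under noncollapsed
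Gromov-Hausdorff convergence with a two-sided Ricci bound. He also showed that
the limit carries a bounded Ricci tensor satisfying the Weitzenb\"ock formula.
We give a short proof of these results in full. We identify Gigli's Sobolev
spaces on the limit with the ordinary Sobolev spaces of its regular set, in
which compactly supported fields are dense. Such fields can be moved directly to
the approximating manifolds. The Ricci tensor then comes from the integrated
Bochner formula, and the convergence of eigenvalues from the min-max principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the eigenvalues of Laplacians on differential forms and
tensor fields along Gromov-Hausdorff convergent sequences. For functions, their
continuity under measured convergence was proved by Fukaya \cite{fu} when the
sectional curvature is bounded, and by Cheeger-Colding \cite{cc3} when the Ricci
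curvature is bounded below. For one-forms, collapsing flat tori show that a
lower volume bound is needed. Honda \cite{h17} settled the noncollapsed case
with bounded Ricci curvature, and our aim is to simplify his proof.

We work in his setting. Fix $n\ge 2$, $d,v>0$ and $K_1,K_2\in\mathbf{R}$. (If
$n=1$, all the spaces are circles and the results are elementary.) Let $\cM$ be
the class of closed connected Riemannian $n$-manifolds $M$ such that
\[
K_1\le\Ric_M\le K_2,\qquad \mathrm{diam}\,M\le d,\qquad H^n(M)\ge v,
\]
and let $\oM$ be its Gromov-Hausdorff closure. Each $X\in\oM$, with the
Hausdorff measure $H^n$, is an $RCD(K_1,\infty)$-space. It therefore has a Hodge
Laplacian $\Delta_{H,1}$ and a connection Laplacian $\Delta_{C,1}$ on one-forms
in the sense of Gigli \cite{gi}. Their definitions are recalled in Section 2.

The main result is \cite[Theorem 1.1]{h17}.

\begin{theorem}[One-forms]\label{main}
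Every $X\in\oM$ has the following properties.
\begin{enumerate}
\item (Ricci curvature) $X$ carries a canonical symmetric tensor
$\Ric_X\in L^\infty(T^*X\otimes T^*X)$, and $K_1\le\Ric_X\le K_2$ almost
everywhere.
\item (Weitzenb\"ock formula) $\Delta_{H,1}$ and $\Delta_{C,1}$ have the same
domain, and on it
\[
\Delta_{H,1}\omega=\Delta_{C,1}\omega+\Ric_X(\omega^*,\cdot),
\]
where $\omega^*$ is the vector field dual to $\omega$.
\item (Eigenspaces) All eigenspaces of the two operators have finite dimension.
\item (Spectra) For each operator, the eigenvalues form an unbounded subset of
$[0,\infty)$ with no accumulation point.
\item (Spectral convergence) List the eigenvalues in nondecreasing order with
multiplicity. If $X_i\GH X$ in $\oM$, then for all $k\ge1$,
\[
\lambda_k^{H,1}(X_i)\to\lambda_k^{H,1}(X),\qquad
\lambda_k^{C,1}(X_i)\to\lambda_k^{C,1}(X).
\]
\end{enumerate}
\end{theorem}

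The same argument proves \cite[Theorem 1.2]{h17}.

\begin{theorem}[Tensor fields]\label{tensor}
Assertions (iii)--(v) also hold for the connection Laplacian on tensor fields of
any type $(r,s)$, and on $s$-forms for $0\le s\le n$.
\end{theorem}

\subsection{Riemannian curvature}

The formula in (ii) determines $\Ric_X$ from the metric measure structure of
$X$. In \cite{h17} the word `canonical' means more: $\Ric_X$ is the contraction
of a weakly defined curvature tensor. We prove this too. For vector fields
$A,B,Z,V$, put
\begin{align*}
I(A,B,Z,V):={}&-(\mathrm{div}A)\langle\nabla_BZ,V\rangle
+(\mathrm{div}B)\langle\nabla_AZ,V\rangle\\
&-\langle\nabla_BZ,\nabla_AV\rangle+\langle\nabla_AZ,\nabla_BV\rangle
-\langle\nabla_{[A,B]}Z,V\rangle .
\end{align*}
On a closed smooth manifold $X$, integration by parts in the definition of the
curvature tensor gives
\begin{equation}\label{riem}
\int_XR_X(A,B,Z,V)\,dH^n=\int_XI(A,B,Z,V)\,dH^n.
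\end{equation}

\begin{theorem}[Curvature tensor]\label{curv}
For $X\in\oM$, exactly one tensor $R_X\in\bigcap_{1\le q<2}L^q(T^0_4X)$
satisfies \eqref{riem} whenever
\[
(A,B,Z,V)=(f_0\nabla f_1,\nabla f_2,\nabla f_3,\nabla f_4)
\]
with test functions $f_0,\dots,f_4$. The tensor of Theorem \ref{main} is its
contraction: $\Ric_X=\sum_aR_X(e_a,\cdot,\cdot,e_a)$ for orthonormal $(e_a)$.
\end{theorem}

Expanded for these fields, \eqref{riem} is the defining identity of
\cite[Theorem 1.6]{h17}. So our tensors are the same as Honda's.

\subsection{Comparison with earlier proofs}

The proof in \cite{h17} builds on the theories of $L^p$-convergence of tensor
fields and of elliptic equations on Ricci limit spaces \cite{h15,h18}. It first
derives the strong convergence of Hessians from Cheeger-Naber's $L^p$ Hessian
estimate. It then approximates test forms using Poisson equations and the heat
flow. Finally it bounds eigenforms by Li-Tam's mean value inequality, in order
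to place their limits in Gigli's Sobolev space.

Recently Honda \cite{h26} proved the convergence for $\Delta_{H,1}$ under a
lower Ricci bound alone. His argument uses a decay estimate for the distance
from a one-form to differentials of harmonic functions, together with
\cite{cjn}, the compactness theory of \cite{h18}, and bounds for the heat flow
on one-forms. We do not recover that result. On the other hand, it does not
treat (i), (ii) or the connection Laplacian.

Our proof uses none of these analytic tools. Its key point is that \emph{every}
field of finite energy on the regular set belongs to Gigli's space, and can be
approximated by fields with compact support in the regular set. This settles
both difficulties at once. Limits of eigenforms are automatically admissible.
In the other direction, compactly supported fields are transplanted by
embeddings, so test forms never have to be approximated on the manifolds. Like
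\cite{h17}, we rely on the regularity theory of Anderson and Cheeger-Colding and
on Cheeger-Naber's bound for the dimension of the singular set. No result of
\cite{h15,h17,h18,h26} is used.

Several ingredients are borrowed. Cutting off near the singular set and
approximating in charts appear, for bounded fields, in
\cite[Proposition 4.5 and Remark 4.11]{h17}; see also \cite{h18b,hs} on almost
smooth spaces. Combining cut-off functions with the min-max principle is
classical in singular perturbation theory \cite{rt,cf}; related arguments are in
\cite[Theorem 6.1]{at} and \cite[Lemma 5.3]{gss}. Reading the Ricci tensor off
Bochner's formula is the point of view of Gigli \cite{gi} and Lott \cite{lo}.
What we add is the reduction of the whole theorem to the density statement
above.

\subsection{The structure of the paper}

Section 2 lists the results we quote and identifies the Sobolev spaces.
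Section 3 constructs the curvature, and Section 4 proves the spectral
assertions. Section 5 contains two questions.

\section{Sobolev spaces on the regular set}

Fix $X\in\oM$ and a sequence $M_i\in\cM$ with $M_i\GH X$. Let $\cR$ be the set
of points of $X$ all of whose tangent cones are Euclidean, and let
$\cS:=X\setminus\cR$. Integrals are taken with respect to $H^n$, and
$\|\cdot\|$ is the $L^2$-norm. Constants $C$ depend only on $n,d,v,K_1,K_2$.

We quote the following results.

\begin{enumerate}
\item[(2.1)] (Volume \cite{co,cc1}) $H^n(M_i)\to H^n(X)$, and
$H^n(B_r(x))\le Cr^n$ for all $x\in X$ and $r>0$.

\item[(2.2)] (Regular set \cite{an}, \cite[Section 7]{cc1}) The set $\cR$ is
open. It is a $C^2$-manifold with an atlas of harmonic charts, and it has a
$C^1$ Riemannian metric $g$ whose distance agrees locally with that of $X$.
After passing to a subsequence, there are open sets
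$U_1\subset U_2\subset\cdots$ with union $\cR$, and $C^2$-embeddings
$\Phi_i:U_i\to M_i$, such that
\[
g_i:=\Phi_i^*g_{M_i}\to g\quad\text{in $C^1$ on compact subsets of $\cR$.}
\]
(This is the usual $C^{1,\alpha}$ Cheeger-Gromov convergence, cf.
\cite[Chapter 11]{pe}, diagonalized over an exhaustion of $\cR$.)

\item[(2.3)] (Singular set \cite[Theorem 1.4]{cn}) $\dim_H\cS\le n-4$, and $\cS$
is empty if $n\le3$. We use only that $H^{n-2}(\cS)=0$.

\item[(2.4)] (Sobolev inequality \cite[Th\'eor\`eme 1.1]{ms}) For $M\in\cM$ and
$h\in W^{1,1}(M)$,
\[
\|h\|_{L^{n/(n-1)}}\le C\bigl(\|h\|_{L^1}+\|dh\|_{L^1}\bigr).
\]
\end{enumerate}

Next we recall Gigli's operators. Since $H^n(\cS)=0$ and the first order
calculus is local, $L^2$-tensor fields on $X$ are $L^2$-sections over $\cR$.
Likewise, functions in $H^{1,2}(X)$, the completion of the Lipschitz functions,
restrict to $W^{1,2}_{\mathrm{loc}}(\cR)$ with their usual gradients. Let
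$\Delta\ge0$ be the Laplacian on functions. The set $\Test(X)$ of \emph{test
functions} consists of the Lipschitz functions $f$ in the domain of $\Delta$
with $\Delta f\in H^{1,2}(X)$. The definitions rest on the following fact.

\begin{enumerate}
\item[(2.5)] (Hessian \cite{sa}, \cite[Sections 3.2 and 3.3]{gi}) For
$f,h_1,h_2\in\Test(X)$ we have $\langle\nabla f,\nabla h_1\rangle\in H^{1,2}(X)$.
The Hessian $\Hess_f$ is an $L^2$-tensor, and almost everywhere
\begin{align*}
2\Hess_f(\nabla h_1,\nabla h_2)={}&
\langle\nabla h_1,\nabla\langle\nabla f,\nabla h_2\rangle\rangle
+\langle\nabla h_2,\nabla\langle\nabla f,\nabla h_1\rangle\rangle\\
&-\langle\nabla f,\nabla\langle\nabla h_1,\nabla h_2\rangle\rangle .
\end{align*}
\end{enumerate}

Fix a bundle $E=T^r_s$ or $E=\bigwedge^sT^*$. A \emph{test field} is a finite
sum of terms
\[
f_0\nabla f_1\otimes\cdots\otimes\nabla f_r\otimes df_{r+1}\otimes\cdots\otimes
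df_{r+s}\quad\text{or}\quad f_0\,df_1\wedge\cdots\wedge df_s,
\]
respectively, with $f_j\in\Test(X)$. Its covariant derivative is given by
Leibniz's rule and $\nabla df=\Hess_f$. For one-forms,
\[
d(f_0df_1)=df_0\wedge df_1,\qquad
\delta(f_0df_1)=f_0\Delta f_1-\langle df_0,df_1\rangle .
\]
The spaces $H^{1,2}_C(X;E)$ and $H^{1,2}_H(T^*X)$ are the completions of the
test fields in the graph norms of $\nabla$ and of $(d,\delta)$. The connection
Laplacian and $\Delta_{H,1}$ are the self-adjoint operators associated with the
closed forms
\[
Q^C(T,S):=\int_X\langle\nabla T,\nabla S\rangle,\qquad
Q^H(\omega,\eta):=\int_X\bigl(\langle d\omega,d\eta\rangle
+\delta\omega\,\delta\eta\bigr)
\]
on these spaces. We write $Q(T)$ for $Q(T,T)$.

On the other hand, $(\cR,g)$ has a Levi-Civita connection with continuous
coefficients. Using it, define the Hilbert space
\begin{gather*}
W=W(X;E):=\{T\in W^{1,2}_{\mathrm{loc}}(\cR;E)\,;\ \|T\|_W<\infty\},\\
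\|T\|_W^2:=\|T\|^2+\|\nabla T\|^2 .
\end{gather*}
No condition is imposed at $\cS$. Let $W_c$ be the subspace of fields with
compact support in $\cR$. For a closed smooth manifold, $W$ is the usual Sobolev
space.

\begin{lemma}[Density]\label{dense}
$W_c$ is dense in $W$. Moreover there are Lipschitz functions
$\chi_j:X\to[0,1]$, compactly supported in $\cR$, such that $\chi_j\to1$
pointwise on $\cR$ and $\chi_jT\to T$ in $W$ for every bounded $T\in W$.
\end{lemma}

\begin{proof}
If $\cS$ is empty, take $\chi_j=1$. Otherwise, by (2.3), cover the compact set
$\cS$ by finitely many balls $B_{r_a}(x_a)$ with $x_a\in\cS$, $r_a<1/j$ and
$\sum_ar_a^{n-2}<1/j$. Put
\[
\chi_j:=\min_a\,\min\bigl\{1,\bigl(r_a^{-1}\mathrm{dist}(x_a,\cdot)-1\bigr)_+\bigr\}.
\]
This function vanishes near $\cS$ and equals $1$ outside the
$2/j$-neighbourhood of $\cS$. By (2.1),
\[
\|d\chi_j\|^2\le\sum_ar_a^{-2}H^n(B_{2r_a}(x_a))\le C/j .
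\]
Thus for bounded $T\in W$ we have $\chi_jT\to T$ in $L^2$ and
\[
\|\nabla(T-\chi_jT)\|\le\|(1-\chi_j)\nabla T\|+\|T\|_{L^\infty}\|d\chi_j\|\to0 .
\]

It remains to approximate an arbitrary $T\in W$ by bounded fields. Put
$T_\epsilon:=(1+\epsilon|T|^2)^{-1/2}T$, which is bounded. The chain rule gives
\[
\nabla_uT_\epsilon=\frac{\nabla_uT}{(1+\epsilon|T|^2)^{1/2}}
-\frac{\epsilon\langle\nabla_uT,T\rangle\,T}{(1+\epsilon|T|^2)^{3/2}} .
\]
Hence $|\nabla T_\epsilon|\le2|\nabla T|$, and $\nabla T_\epsilon\to\nabla T$
almost everywhere as $\epsilon\to0$. By dominated convergence, $T_\epsilon\to T$
in $W$.
\end{proof}

The following is the key result.

\begin{proposition}[Identification of the Sobolev space]\label{ident}
The test fields form a dense subspace of $W$. On them, Gigli's $\nabla$, and his
$d$ and $\delta$ for one-forms, agree with the operators of $(\cR,g)$.
Consequently $H^{1,2}_C(X;E)=W$, with the same covariant derivative.
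\end{proposition}

\begin{proof}
Let $x=(x^1,\dots,x^n):O\to\mathbf{R}^n$ be a harmonic chart. For
$\varphi\in C_c^\infty(x(O))$, extend $\varphi\circ x$ by zero to $X$. This
function is Lipschitz, and since the $x^a$ are harmonic,
\[
\Delta(\varphi\circ x)=-g^{ab}(\partial_a\partial_b\varphi)\circ x\in C^1_c(O).
\]
So it is a test function. In particular, on any $O'\Subset O$ each $x^a$ agrees
with a test function.

Let $f\in\Test(X)$. By (2.5), the functions
$g^{ab}\partial_bf=\langle\nabla f,\nabla x^a\rangle$ belong to
$W^{1,2}_{\mathrm{loc}}(O)$. Therefore $df\in W^{1,2}_{\mathrm{loc}}(\cR;T^*)$.
By the product rule, its Levi-Civita derivative satisfies the identity in (2.5)
with $h_1=x^a$ and $h_2=x^b$, so it equals $\Hess_f$. Thus $df$ and $\nabla f$
are bounded elements of the corresponding spaces $W$. Testing the definition of
$\Delta f$ with functions supported in $\cR$ shows that $\Delta f$ is the
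Riemannian $\delta df$. Leibniz's rule now shows that test fields lie in $W$ and
that the two sets of derivatives agree.

For the density, Lemma \ref{dense} and a partition of unity reduce us to a field
$T\in W_c$ supported in some open $O'\Subset O$. Expand $T$ in the $C^1$-frame
of $E$ formed by products of the $\nabla x^a$ and $dx^a$. The coefficients are
$W^{1,2}$-functions with compact support in $O'$. Mollifying them in the chart
gives fields that converge to $T$ in $W$, and these are test fields by the first
paragraph. The last assertion follows because $W$ is complete.
\end{proof}

From now on we pass to the subsequence in (2.2) and regard $U_i$ as a subset of
$M_i$ by means of $\Phi_i$. A field in $W_c$, extended by zero, then belongs to
$W(M_i;E)$ for all large $i$. Let $D$ denote $\nabla$, or $(d,\delta)$ on
one-forms. On $M_i$, norms and derivatives always refer to the metric of $M_i$.

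\begin{lemma}[Transplanting]\label{trans}
The following hold.
\begin{enumerate}
\item If $T,S\in W_c$, then
\[
\int_{M_i}\langle T,S\rangle\to\int_X\langle T,S\rangle,\qquad
\int_{M_i}\langle DT,DS\rangle\to\int_X\langle DT,DS\rangle .
\]
\item If $T_i\in W(M_i;E)$ converges to $T$ weakly in
$W^{1,2}_{\mathrm{loc}}(\cR;E)$, then
\[
\int_{\cR}|DT|^2\le\liminf_{i\to\infty}\int_{M_i}|DT_i|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In a chart, $D$ is a first order operator whose coefficients are continuous
functions of the metric and its first derivatives. By (2.2) these coefficients,
the fibre metrics and the volume densities converge uniformly on compact sets.
This proves (i). In (ii) it shows that $DT_i\to DT$ weakly in $L^2(K)$ for each
compact $K\subset\cR$. Lower semicontinuity of the norm gives the inequality
with $K$ in place of $\cR$, and we let $K$ exhaust $\cR$.
\end{proof}

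\section{Curvature of limit spaces}

\subsection{Ricci tensor}

\begin{proposition}[Integrated Bochner formula]\label{boch}
There is a unique symmetric tensor $\Ric_X\in L^\infty(T^*X\otimes T^*X)$ such
that, for all $\omega,\eta\in W(X;T^*)$,
\begin{equation}\label{bochner}
\int_X\bigl(\langle d\omega,d\eta\rangle+\delta\omega\,\delta\eta\bigr)
=\int_X\langle\nabla\omega,\nabla\eta\rangle+\int_X\Ric_X(\omega^*,\eta^*).
\end{equation}
It satisfies $K_1\le\Ric_X\le K_2$ almost everywhere.
\end{proposition}

\begin{proof}
On $U_i$ we have $K_1g_i\le\Ric_{M_i}\le K_2g_i$. So a subsequence of
$\Ric_{M_i}$ converges weakly-$*$ in $L^\infty$, on each compact subset of
$\cR$, to a symmetric tensor $\Ric_X$ with $K_1g\le\Ric_X\le K_2g$.

Let $\omega,\eta\in W_c$. Bochner's formula gives \eqref{bochner} on $M_i$ for
large $i$. The first two integrals converge by Lemma \ref{trans}, and the third
by weak-$*$ convergence and $g_i\to g$. Hence \eqref{bochner} holds on $X$ for
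$\omega,\eta\in W_c$. Since $|d\omega|+|\delta\omega|\le C|\nabla\omega|$, all
three integrals are continuous on $W\times W$, and Lemma \ref{dense} extends the
identity to $W$. Uniqueness follows by taking $\omega=\varphi\,dx^a$ and
$\eta=\psi\,dx^b$, with $\varphi,\psi$ smooth and compactly supported in a
chart.
\end{proof}

\textit{Proof of (i) and (ii) of Theorem \ref{main}.}
Proposition \ref{boch} gives the tensor and its bounds. (That it is canonical in
the sense of subsection 1.1 is proved in the next subsection.) By
\eqref{bochner}, the graph norms of $(d,\delta)$ and $\nabla$ are equivalent on
$W$. Proposition \ref{ident} therefore gives
\begin{equation}\label{domains}
H^{1,2}_H(T^*X)=W(X;T^*)=H^{1,2}_C(X;T^*).
\end{equation}
Fix $\omega$ in this space. By \eqref{bochner}, the functionals
$Q^H(\omega,\cdot)$ and $Q^C(\omega,\cdot)$ differ by the $L^2$-pairing with
$\Ric_X(\omega^*,\cdot)\in L^2$. So one is represented by an $L^2$-form exactly
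when the other is, and the representing forms differ by
$\Ric_X(\omega^*,\cdot)$. This is (ii). \hfill$\Box$

\subsection{Riemannian curvature tensor}

This subsection is not needed for Section 4. It quotes one more result, which is
responsible for the integrability stated in Theorem \ref{curv}.

\begin{enumerate}
\item[(3.1)] (Curvature estimate \cite[Theorem 1.8]{cn}) For $1\le q<2$,
$\sup_{M\in\cM}\|R_M\|_{L^q}<\infty$.
\end{enumerate}

\textit{Proof of Theorem \ref{curv}.}
By (3.1) we can refine the subsequence used in Proposition \ref{boch} so that
$R_{M_i}$ converges weakly in $L^q_{\mathrm{loc}}(\cR)$, for every $q\in(1,2)$,
to a tensor $R_X\in\bigcap_{q<2}L^q$. Since $g_i\to g$ locally uniformly, the
contraction of $R_X$ is the weak limit of $\Ric_{M_i}$, that is, $\Ric_X$.

We prove \eqref{riem} for all bounded $A,B,Z,V\in W(X;T^1_0)$. By Proposition
\ref{ident} this includes the fields in the statement. As
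$[A,B]=\nabla_AB-\nabla_BA$, each term of $I$ is a contraction of two of the
fields with the covariant derivatives of the other two. Hence, if the tensor on
the left is integrable, \eqref{riem} is preserved when uniformly bounded fields
converge in $W$ and almost everywhere. In particular, by mollification, it holds
for bounded $W^{1,2}$-fields on $M_i$.

Suppose first that $A\in W_c$. Both integrands vanish outside the support of
$A$, so after a cut-off we may assume $B,Z,V\in W_c$ as well. Write \eqref{riem}
on $M_i$ and let $i\to\infty$. The left side converges by the choice of $R_X$.
The right side converges because it involves only $g_i$ and its first
derivatives. For general $A$, apply this to $\chi_jA$ and let $j\to\infty$,
using Lemma \ref{dense}.

For uniqueness, take $f_0$ smooth and compactly supported in a harmonic chart,
and let $f_1,\dots,f_4$ be test functions that agree with coordinate functions
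near its support. Then \eqref{riem} determines every component of $R_X$.
\hfill$\Box$

\section{Spectral convergence}

We treat all the operators together. Let $Q$ be $Q^C$ on sections of $E$, or
$Q^H$ on one-forms. By Proposition \ref{ident} and \eqref{domains}, on every
$Y\in\oM$ its domain is $W(Y;E)$. By \eqref{bochner},
\begin{equation}\label{coercive}
\|T\|_W^2\le Q(T)+(1+|K_1|)\|T\|^2 .
\end{equation}

\subsection{Compactness}

\begin{lemma}[No concentration]\label{conc}
For $Y\in\oM$, $T\in W(Y;E)$ and every Borel set $A\subset Y$,
\[
\int_A|T|^2\le C\,H^n(A)^{1/n}\|T\|_W^2 .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality it is enough to show that
$\bigl\||T|^2\bigr\|_{L^{n/(n-1)}}\le C\|T\|_W^2$. If $Y\in\cM$, apply (2.4) to
$h=|T|^2$, for which $|dh|\le2|T||\nabla T|\le|T|^2+|\nabla T|^2$. For a limit
space $Y=X$ and $T\in W_c$, apply the smooth case on $M_i$ and let $i\to\infty$.
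Lemma \ref{dense} and Fatou's lemma then give the general case.
\end{proof}

\begin{proposition}[Rellich theorem]\label{rellich}
Let either $Y_i=M_i$ for all $i$, or $Y_i=X$ for all $i$. Let
$T_i\in W(Y_i;E)$ satisfy $\sup_i(\|T_i\|^2+Q(T_i))<\infty$.
\begin{enumerate}
\item A subsequence of $T_i$ converges in $L^2_{\mathrm{loc}}(\cR)$.
\item If $T_i\to T$ in $L^2_{\mathrm{loc}}(\cR)$, then $T\in W(X;E)$ and
\[
\|T\|=\lim_{i\to\infty}\|T_i\|,\qquad Q(T)\le\liminf_{i\to\infty}Q(T_i).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{coercive}, $L:=\sup_i\|T_i\|_W^2$ is finite. By (2.2) the sequence is
then bounded in $W^{1,2}$ on every relatively compact open subset of $\cR$. The
Euclidean Rellich theorem and a diagonal argument give (i).

In (ii), the same bound shows that $T_i\to T$ weakly in
$W^{1,2}_{\mathrm{loc}}$. For a compact set $K\subset\cR$, (2.1) and (2.2) give
$H^n(Y_i\setminus K)\to H^n(X\setminus K)$. Thus Lemma \ref{conc}, with
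$A=Y_i\setminus K$, yields
\[
\limsup_{i\to\infty}\Bigl|\,\|T_i\|^2-\int_K|T|^2\Bigr|
\le CL\,H^n(X\setminus K)^{1/n}.
\]
As $K$ exhausts $\cR$ the right side tends to zero. Hence $T\in L^2$ and
$\|T_i\|\to\|T\|$. Finally, (ii) of Lemma \ref{trans}, which holds equally for
$Y_i=X$, gives $\nabla T\in L^2$ and the inequality for $Q$.
\end{proof}

\subsection{Convergence of eigenvalues}

We can now finish the proofs.

\textit{Proof of (iii)--(v) of Theorem \ref{main} and of Theorem \ref{tensor}.}
Take $Y_i=X$ in Proposition \ref{rellich}. Convergence in $L^2_{\mathrm{loc}}$
together with convergence of the norms implies convergence in $L^2$, so the
inclusion $W\subset L^2$ is compact. The operator associated with $Q$ is
therefore a nonnegative self-adjoint operator with compact resolvent on an
infinite dimensional Hilbert space. This proves (iii) and (iv), and gives the
min-max formula
\begin{equation}\label{minmax}
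\lambda_k(X)=\inf_{\substack{F\subset W\\ \dim F=k}}\
\max_{T\in F\setminus\{0\}}\frac{Q(T)}{\|T\|^2}.
\end{equation}

We first prove (v) for a sequence $M_i\in\cM$. It suffices to show that every
such sequence has a subsequence along which $\lambda_k(M_i)\to\lambda_k(X)$. So
we may use the embeddings in (2.2) and pass to further subsequences.

By Lemma \ref{dense}, the infimum in \eqref{minmax} is unchanged if we require
$F\subset W_c$. Such an $F$ is also a $k$-dimensional subspace of $W(M_i;E)$ for
large $i$. By (i) of Lemma \ref{trans}, the matrices of $Q$ and of the
$L^2$-product in a fixed basis of $F$ converge to those on $X$. The min-max
formula on $M_i$ thus gives
\[
\limsup_{i\to\infty}\lambda_k(M_i)\le\lambda_k(X).
\]

Hence we may assume that $\lambda_k(M_i)\to\lambda\le\lambda_k(X)$. Choose
orthonormal eigenfields $T_{i,1},\dots,T_{i,k}$ on $M_i$ for the first $k$
eigenvalues. By Proposition \ref{rellich} we may assume that
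$T_{i,l}\to T_l\in W$ in $L^2_{\mathrm{loc}}(\cR)$ for each $l$. For
$a\in\mathbf{R}^k$, apply (ii) of that proposition to $\sum_la_lT_{i,l}$ to get
\[
\Bigl\|\sum_la_lT_l\Bigr\|^2=|a|^2,\qquad
Q\Bigl(\sum_la_lT_l\Bigr)\le\lambda|a|^2 .
\]
So the $T_l$ span a $k$-dimensional subspace of $W$, and \eqref{minmax} gives
$\lambda_k(X)\le\lambda$. This proves (v) for sequences in $\cM$.

Finally let $X_i\GH X$ in $\oM$. By the case just proved, there are $N_i\in\cM$
with $d_{GH}(N_i,X_i)<1/i$ and $|\lambda_k(N_i)-\lambda_k(X_i)|<1/i$. Then
$N_i\GH X$, so $\lambda_k(N_i)\to\lambda_k(X)$, and hence
$\lambda_k(X_i)\to\lambda_k(X)$. \hfill$\Box$

\section{Questions}

Apart from $H^n(\cS)=0$, the bound (2.3) was used only to construct the
functions $\chi_j$, that is, to show that $\cS$ has zero capacity.
\begin{enumerate}
\item[\textbf{(Q5.1)}] For $X\in\oM$, is there a short proof of this fact that
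avoids both \cite{cn} and \cite{cjn}?
\end{enumerate}

Under a lower Ricci bound alone the $C^1$-convergence in (2.2) fails, so our
argument does not reach the following part of \cite[(Q5.4)]{h17}.
\begin{enumerate}
\item[\textbf{(Q5.2)}] Does the theorem of \cite{h26} extend to the connection
Laplacian?
\end{enumerate}

\end{document}
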